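# Sharp laws for the drift in terrestrial orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secular motion of an Earth satellite under oblateness and lunisolar attraction is a Hamiltonian flow with 2.5 degrees of freedom and a small parameter $\varepsilon$. We determine the size of the drift of its actions as $\varepsilon\to0$, over exponentially long times. Although the integrable part is not steep, no orbit drifts by more than $C\varepsilon^{1/3}$, including resonant, circular and equatorial orbits. For a fixed lunar nodal frequency we find the exact constant, which is attained at twistless points of the resonant web. For a slow node the largest drift is asymptotic to an explicit multiple of $\sqrt\varepsilon$ and is carried by the $2g+h$ resonance. We also find the scaling of all moments of the drift of order $q>1$. It changes at $q=3$.

## 1. Introduction

Lunisolar resonances slowly deform the orbits of medium-altitude satellites. After averaging over the mean anomalies, the motion is governed by

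$$\mathcal H(x,y)=h_0(x)+\varepsilon h_1(x,y),\qquad x=(G,H),\quad y=(g,h,\gamma),\quad\dot\gamma=\nu, \tag{1.1}$$

where $(G,H,g,h)$ are normalised Delaunay variables and $\gamma$ is the lunar node. Daquin, Gkolias and Rosengren (2018) measured transport in this model by the diameter

$$\mathrm D=\max_{0\le t,t'\le\tau}|x(t)-x(t')|,$$

where $|\cdot|$ is the maximum norm. For small $\varepsilon$, their computations show that large diameters are concentrated on resonances, and that the largest occur near the inclination $56.1^\circ$. They left open the moments of the transport, their scaling with $\varepsilon$, and the widths of the retrograde resonances.

Individual resonances have been described through averaged models (Breiter, 2001; Celletti et al., 2016; Daquin et al., 2016, 2022; Legnaro and Efthymiopoulos, 2023). Legnaro et al. (2023) estimated diffusion rates semi-analytically. Alessi et al. (2024) constructed drifting orbits for small lunar inclination, under hypotheses checked numerically.

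The closest results on upper bounds are those of De Blasi et al. (2021) and Celletti et al. (2023). The latter obtain Nekhoroshev estimates at realistic altitudes, but exclude the resonances and the motion of the lunar node. The general theorem for steep systems (Nekhoroshev, 1977; Guzzo et al., 2016) does not apply globally, because $h_0$ is not steep. Near the cubic degeneracies of $h_0$, its confinement exponent is at best $1/12$.

We keep the lunar node and all the resonances, and prove three results for exponentially long times.

- i) The largest diameter is $O(\varepsilon^{1/3})$, uniformly in bounded $\nu$. For fixed $\nu\ne0$ we find its exact leading constant (Theorem 1).
- ii) If $\nu$ decreases with $\varepsilon$, as it does when both are tied to the semi-major axis, the largest diameter is about $1.87\sqrt\varepsilon$. It occurs at $56.06^\circ$ and at the mirror inclination (Theorem 2).
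- iii) For fixed $\nu\neq0$, the $q$-th moment of $\mathrm D$ has order $\varepsilon^{(q+1)/2}$ for $1<q<3$. When twistless points are present, it has order $\varepsilon^{1+q/3}$ for $q>3$ (Theorem 3).

Section 2 describes the model and its resonances. Section 3 divides the phase space into zones and bounds the drift in each. Section 4 proves the theorems, and Section 5 discusses their consequences and limits. Decimal values are evaluations of closed formulas.

## 2. The model

### 2.1. The Hamiltonian

Put $G=\sqrt{1-e^2}$, $c=\cos i$ and $H=Gc$. We measure time in units of $1/\kappa$, where $\kappa=\frac32J_2n(r_\oplus/a)^2$. Let $\mathbf e$ be the eccentricity vector and $\mathbf j$ the angular momentum, normalised to length $G$. The quadrupolar model has the vector form (Allan and Cook, 1964)

$$h_0=\frac{G^2-3H^2}{6G^5},\qquad h_1=\frac1{24}\sum_{P\in\{M,S\}}w_P\left[15(\mathbf e\cdot\mathbf n_P)^2-3(\mathbf j\cdot\mathbf n_P)^2-6e^2+1\right].$$

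Here $\mathbf n_M,\mathbf n_S$ are the poles of the lunar and solar orbits, $w_M=1$ and $w_S\simeq0.46$. The parameter

$$\varepsilon=\frac{2\mu_M}{a_M^3(1-e_M^2)^{3/2}}\,\frac{a^2}{J_2n^2r_\oplus^2}$$

is that of Daquin et al. (2018). As $a$ goes from $18{,}600$ to $29{,}600$ km, $\varepsilon$ goes from $0.02$ to $0.22$ and $|\nu|$ from $0.23$ to $1.15$. In general $|\nu|\propto\varepsilon^{7/10}$.

Write each pole as $(n_1,n_2,v)$ in the equatorial frame, with $n_1+\mathrm in_2=-\mathrm iu$. Let $\mathsf C,\mathsf S$ be the cosine and sine of the obliquity $23.44^\circ$, and let $\iota\simeq5.145^\circ$ be the lunar inclination. Then $u_S=\mathsf S$, $v_S=\mathsf C$ and

$$u_M=\mathsf S\cos\iota+\sin\iota\,(\mathsf C\cos\gamma+\mathrm i\sin\gamma),\qquad v_M=\mathsf C\cos\iota-\mathsf S\sin\iota\cos\gamma .$$

We have $\mathbf j\cdot\mathbf n=G\,(cv+\sin i\operatorname{Re}(\bar u\,\mathrm e^{\mathrm ih}))$. The coefficient of $\mathrm e^{\mathrm ig}$ in $\mathbf e\cdot\mathbf n$ is

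$$\tfrac{\mathrm ie}4\left[(1+c)\bar u\,\mathrm e^{\mathrm ih}-(1-c)u\,\mathrm e^{-\mathrm ih}-2v\sin i\right].$$

Squaring gives

$$h_1=\sum_{k_1\in\{0,\pm2\},\ |k_2|\le2}F_{k_1,k_2}(x)\,B_{k_2}(\gamma)\,\mathrm e^{\mathrm i(k_1g+k_2h)}, \tag{2.1}$$

where $F_{-k_1,-k_2}=F_{k_1,k_2}$ and

$$\begin{aligned}
F_{2,0}&=-\tfrac5{64}e^2\sin^2i,& F_{0,0}&=-\tfrac1{96}(2+3e^2)(3c^2-1),\\
F_{2,\pm1}&=\pm\tfrac5{32}e^2(1\pm c)\sin i,& F_{0,1}&=-\tfrac1{16}(2+3e^2)\,c\sin i,\\
F_{2,\pm2}&=-\tfrac5{128}e^2(1\pm c)^2,& F_{0,2}&=-\tfrac1{64}(2+3e^2)\sin^2i .
\end{aligned}$$

The other factors are

$$B_0=\sum w_P(3v_P^2-1),\qquad B_1=\sum w_Pv_P\bar u_P,\qquad B_2=\sum w_P\bar u_P^2,\qquad B_{-m}=\overline{B_m}.$$

We write $B_m=\sum_{|l|\le2}b_{m,l}\,\mathrm e^{\mathrm il\gamma}$. Each $b_{m,l}$ is the entry below multiplied by the factor of its row, and none vanishes.

| $l$ | factor | $m=0$ | $m=1$ | $m=2$ |
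|---|---|---|---|---|
| $0$ | $w_S+1-\frac32\sin^2\iota$ | $3\mathsf C^2-1$ | $\mathsf{CS}$ | $\mathsf S^2$ |
| $\pm1$ | $\sin\iota\cos\iota$ | $-3\mathsf{CS}$ | $\frac12(\mathsf C\mp1)(2\mathsf C\pm1)$ | $\mathsf S(\mathsf C\mp1)$ |
| $\pm2$ | $\frac14\sin^2\iota$ | $3\mathsf S^2$ | $-\mathsf S(\mathsf C\mp1)$ | $(\mathsf C\mp1)^2$ |

**Conventions.** Fix $G_0\in(0,1)$ and $\nu_0>0$, and assume $|\nu|\le\nu_0$. Initial actions lie in

$$X=\{G_0\le G\le1,\ |H|\le G\}.$$

Estimates are made on the larger set $X'$ defined with $G_0/2$. For a small $\beta>0$ we take

$$\varepsilon^{-1}\le\tau\le\exp(\varepsilon^{-\beta}),\qquad K=\varepsilon^{-4\beta}. \tag{2.2}$$

The letter $C$ denotes constants independent of $\varepsilon$. We write $A\preceq B$ if $A\le CK^NB$, with $N$ independent of $\varepsilon$ and $\beta$. Finitely many exponents $N$ occur, and we choose $\beta$ so small that the factors $K^N$ affect none of the strict comparisons between powers of $\varepsilon$ below. A quantity is *negligible* if it is $O(\exp(-\sqrt K/C))$. It remains negligible after multiplication by $\tau$. Throughout, $\varepsilon$ is sufficiently small.

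### 2.2. Resonances and twistless points

The unperturbed frequencies and the Hessian are

$$\omega=\nabla h_0=G^{-4}\left(\tfrac12(5c^2-1),\,-c\right),\qquad h_0''=G^{-5}\begin{pmatrix}2-15c^2&5c\\5c&-1\end{pmatrix}.$$

The determinant $-(2+10c^2)G^{-10}$ never vanishes. A ray from the origin meets the parabola $c\mapsto(\frac12(5c^2-1),-c)$ at most once. Hence $\omega$ is injective, bi-Lipschitz on $X'$, and bounded away from zero.

For $k\in\mathbb Z^3$ put $\bar k=(k_1,k_2)$ and

$$\lambda_k=\bar k\cdot\omega+k_3\nu,\qquad Q_k=(\bar k\cdot\nabla)^2h_0,\qquad T_k=(\bar k\cdot\nabla)^3h_0 .$$

The resonant curve is $\mathcal R_k=\{\lambda_k=0\}$. With $\xi=k_1c$, differentiation gives $2k_1G^4\,\bar k\cdot\omega=P_1$, $G^5Q_k=P_2$ and $G^6T_k=5k_1P_3$, where

$$\begin{aligned}
P_1&=5\xi^2-2k_2\xi-k_1^2,\\
P_2&=-15\xi^2+10k_2\xi+2k_1^2-k_2^2,\\
P_3&=21\xi^2-18k_2\xi+3k_2^2-2k_1^2 .
\end{aligned}$$

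The function $h_0$ vanishes identically on the lines $G=\pm\sqrt3H$, that is, at $i\simeq54.74^\circ$ and $125.26^\circ$. It is therefore not steep. Adding the mean of $h_1$ does not help, since $F_{0,0}$ vanishes there too. However, resonant drift follows rational directions, and $\sqrt3$ is irrational. The idea of requiring steepness only in rational directions is due to Niederman (2007). Here it takes an elementary form.

**Lemma 1.** *For $0<|\bar k|\le K$ we have, on $X'$,*

$$|Q_k|+|T_k|\succeq1,\qquad|\bar k\cdot\omega|+|Q_k|\succeq1 .$$

*For bounded $\bar k$ the lower bounds are independent of $K$.*

*Proof.* If $k_1=0$, then $|Q_k|\ge1$. Otherwise we use the identities

$$P_2+P_3=2(3\xi-k_2)(\xi-k_2),\qquad P_2+2P_1=-(5\xi-k_2)(\xi-k_2).$$

At $\xi=k_2,\ k_2/3,\ k_2/5$, the polynomial $P_2$ takes the values

$$2(k_1^2-3k_2^2),\qquad2k_1^2+\tfrac23k_2^2,\qquad2k_1^2+\tfrac25k_2^2 .$$

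Each has modulus at least $2$. If $|P_2|+|P_3|\le\eta$ or $|P_2|+2|P_1|\le\eta$, then $\xi$ is within $\sqrt\eta$ of one of these three points. Since $|P_2'|\le C|\bar k|$, we get $2\le\eta+C|\bar k|\sqrt\eta$. ∎

The harmonics of $h_1$ with $\bar k\neq0$ have 32 directions. We represent them by the *primary* vectors

$$(2,m,l),\qquad(0,1,l),\qquad(0,2,\pm1),\qquad|m|,|l|\le2 .$$

Other directions with $\bar k\ne0$ are *secondary*. For primary $k$, let $V_k(x,\varphi)$, with $\varphi=k\cdot y$, be the sum of the non-constant harmonics of $h_1$ parallel to $k$. If $k_1=2$, then

$$V_k=\pm A_k(x)\cos\varphi,\qquad A_k=2|F_{2,k_2}\,b_{k_2,k_3}| .$$

A *twistless point* is a point where $\lambda_k=Q_k=0$ for some primary $k$. At such a point the drift direction $\bar k$ is tangent to $\mathcal R_k$. Necessarily $k_1=2$, and Lemma 1 gives $k_3\nu\ne0$ and $T_k\ne0$. Solving the two equations, we find

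$$c=\frac{5k_2\pm\sqrt{10k_2^2+120}}{30},\qquad G^4=\frac{k_2^2+4-8k_2c}{12\,k_3\nu}. \tag{2.3}$$

The possible inclinations are $40.98^\circ$, $56.86^\circ$, $68.58^\circ$, $77.68^\circ$, $84.93^\circ$ and their supplements. At each of them

$$\frac{\omega_1}{\omega_2}=\frac{k_2^2+4}{24c}-\frac{5k_2}6\quad\text{is a quadratic irrational}, \tag{2.4}$$

because $120$, $130$ and $160$ are not squares.

For $k_2=0$, Eq. (2.3) reads $G^4=1/(3k_3\nu)$. Thus $X$ has a twistless point in its interior whenever $G_0^4<\frac12$ and $\frac16<|\nu|<1/(3G_0^4)$. These conditions hold for the frequencies and domains of the maps of Daquin et al. (2018).

## 3. Phase-space zones

### 3.1. Analytical treatment of the equations of motion

We use the classical resonant normal form (Pöschel, 1993). Near the singularities of the Delaunay chart we use Cartesian variables, as did Fassò et al. (1998).

The Poincaré pairs are $(I_1,\theta_1)=(1-G,\,-g\mp h)$ and $(I_2,\theta_2)=(G\mp H,\,\mp h)$. The upper signs serve for prograde orbits and the lower signs for retrograde ones. The vectors $\mathbf e,\mathbf j$ are analytic in the variables $z=\sqrt I\,\mathrm e^{\mathrm i\theta}$ and $\tilde z=\sqrt I\,\mathrm e^{-\mathrm i\theta}$.

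Let $x_0\in X'$ have Poincaré actions $I^0$. Define the complex domain $U(x_0,r,\sigma)$ by $|\operatorname{Im}\gamma|<\sigma$ and, for each pair, by

$$\begin{cases}|I-I^0|<2r\,\mathrm e^\sigma,\quad|\operatorname{Im}\theta|<\sigma,&\text{if }I^0\ge4r\quad(\text{angular pair}),\\ |z|,|\tilde z|<3\sqrt r\,\mathrm e^\sigma,&\text{if }I^0<4r\quad(\text{Cartesian pair}).\end{cases}$$

For a fixed small $\sigma$ and all small $r$, the function $h_1$ is holomorphic and uniformly bounded on $U(x_0,r,4\sigma)$. Translations of $y$ act on these domains by rotations, so Fourier components are defined in both kinds of chart. If $\Lambda$ is the intersection of $\mathbb Z^3$ with a subspace, $\Pi$ denotes the projection on the harmonics in $\Lambda$.

**Lemma 2.** *Let $r\le1/K$ and $\varepsilon^2\le\delta\le\varepsilon^{0.01}r^2$. Let $f$ be real analytic, with $|f|\le\delta$ on $U(x_0,r,4\sigma)$. Suppose that $|\lambda_k(x_0)|\ge K^2r$ for all $k\notin\Lambda$ with $|k|\le K$. Then a $\gamma$-dependent canonical transformation, defined on $U(x_0,r,2\sigma)$, takes $h_0+f$ to*

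$$h_0+\Pi f+Z+R,\qquad Z=\Pi Z,\qquad|Z|\preceq\delta^2/r^2,\qquad R\text{ negligible}.$$

*It moves $x$ by $\preceq\delta/r$ and the angles of the angular pairs by $\preceq\delta/r^2$. Its image contains all real points with $|x-x_0|\le r/2$.*

*Proof.* Introduce an action $\Gamma$ conjugate to $\gamma$. We make $\lfloor\sqrt K\rfloor$ steps, reducing the width by $d=\sigma/\sqrt K$ at each one.

In the scaled variables $(I/r,\theta)$ and $(z,\tilde z)/\sqrt r$, the Poisson bracket carries a factor $1/r$. With the loss of a fraction of $d$, Cauchy's estimate gives $|\{u,v\}|\preceq|u||v|/r$. A complex rotation of size $d/C$ maps each domain into the previous one. Hence the harmonics of $u$ of order above $K$ sum to $\preceq\exp(-\sqrt K/C)|u|$. The divisors in the hypothesis are at least $K^2r-CKr\ge r$ on the whole domain.

Suppose the Hamiltonian is $h_0+\nu\Gamma+Z_j+f_j$, with $Z_j=\Pi Z_j$, $|Z_j|\le2\delta$ and $|f_j|\le2^{-j}\delta$. Initially $Z_0=0$ and $f_0=f$. Set

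$$\chi=\sum_{k\notin\Lambda,\ |k|\le K}\frac{f_{j,k}}{\mathrm i\lambda_k(x)},$$

where $f_{j,k}$ is the $k$-th Fourier component of $f_j$. Then $|\chi|\preceq|f_j|/r$, and the time-one map of $\chi$ moves the scaled variables by $\preceq|f_j|/r^2=o(d)$. This map removes the harmonics in the sum. Taylor's formula gives

$$Z_{j+1}=Z_j+\Pi f_j,\qquad|f_{j+1}|\preceq\left(\delta/r^2+\exp(-\sqrt K/C)\right)|f_j| ,$$

with constants independent of $j$. Thus $|f_{j+1}|\le|f_j|/2$ and $|f_1|\preceq\delta^2/r^2$. Summing over the steps proves the lemma. ∎

In the new variables, the velocity of $(x,\Gamma)$ lies in the span of $\Lambda$, up to a negligible error. In particular, if $\Lambda\subset\mathbb Z(0,0,1)$, an orbit through $x_0$ is *trapped*: it stays within $\preceq\delta/r$ of $x_0$ for a time $\tau$.

Now take $f=\varepsilon h_1$, $\varepsilon^{0.39}\le r\le\varepsilon^{0.1}$ and $\Lambda=\mathbb Z^3\cap\mathbb Rk$, with $\bar k\ne0$ and $|k|\le K$. Consider an orbit starting at $x_0$, with transformed initial action $x'$. Up to negligible errors, its transformed action is $x'+s(t)\bar k$ and $\Gamma$ changes by $k_3s(t)$. Put

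$$\psi(s)=(h_0+\varepsilon b_{0,0}F_{0,0})(x'+s\bar k)+k_3\nu s .$$

Conservation of the extended energy gives

$$\psi(s(t))+\varepsilon V_k+Z=\text{constant}+\text{negligible}, \tag{3.1}$$

where $V_k=0$ for secondary $k$. The first three derivatives of $\psi$ equal $\lambda_k,Q_k,T_k$, with errors $\preceq\varepsilon$.

**Lemma 3.** *Let $\ell$ be the length of the interval swept by $s$, up to time $\tau$ or until $|x-x_0|=r/2$. Put $\delta_k=\varepsilon$ for primary $k$ and $\delta_k=\varepsilon^2/r^2$ for secondary $k$. Then*

$$|\psi'(0)|\,\ell+|\psi''(0)|\,\ell^2+\ell^3\preceq\delta_k .$$

*For primary $k$, no power of $K$ is lost.*

*Proof.* By (3.1), the oscillation of $\psi$ on the interval is $\preceq\delta_k$. Taylor's formula and the equivalence of norms on cubic polynomials give

$$|\psi'(0)|\ell+|\psi''(0)|\ell^2+|\psi'''(0)|\ell^3\preceq\delta_k+\ell^4 .$$

By Lemma 1 the left side is $\succeq\ell^3$. Since $\ell\le C\varepsilon^{0.1}$, the term $\ell^4$ can be absorbed. For primary $k$ we have $Z=o(\varepsilon)$, and all the constants are independent of $K$. ∎

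For lower bounds, first-order averaging suffices.

**Lemma 4.** *Fix $\nu\neq0$ and a primary $k$. Let $x_0$ be an interior point of $X'$ that lies on no primary curve other than $\mathcal R_k$. While an orbit stays in a fixed small neighbourhood of $x_0$ and $t\le1/\varepsilon$,*

$$x(t)=x(0)+s(t)\bar k+O(\varepsilon),\qquad\dot s=-\varepsilon\,\partial_\varphi V_k(x,\varphi),\qquad\dot\varphi=\lambda_k(x)+O(\varepsilon).$$

*The same holds as $\nu\to0$ if $k_3=0$ and $\bar k\cdot\omega(x_0)=0$, with $V_k$ replaced by the sum of the terms of (2.1) parallel to $\bar k$.*

*Proof.* Every other term of $\dot x$ has the form $\varepsilon u(x)\mathrm e^{\mathrm ik'\cdot y}$, with $|\lambda_{k'}|\ge1/C$. Such a term is the time derivative of $\varepsilon u\,\mathrm e^{\mathrm ik'\cdot y}/(\mathrm i\lambda_{k'})$, up to $O(\varepsilon^2)$. ∎

### 3.2. Confinement in each zone

The constants in this subsection are uniform in $\nu$.

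First suppose $|\nu|\ge\varepsilon^{0.35}$. Put $r=\varepsilon^{0.39}$. Call $k$ *resonant at $x$* if $0<|k|\le K$ and $|\lambda_k(x)|<K^2r$. Such a vector has $\bar k\ne0$. We call $x$ *regular* if it has no resonant vector, *simple* if it has resonant vectors and they are all parallel, and *double* otherwise. The following cases cover all initial actions $x$.

**(a) The twistless zone.** This is the set where $|\lambda_k|+|Q_k|\le\varepsilon^{1/6}$ for some primary $k$. There $k_1=2$, $k_3\ne0$, and $c$ is within $C\varepsilon^{1/6}$ of a value in (2.3).

Let $k'$ be non-parallel to $k$, with $|k'|\le K$. Then $k_3k'-k_3'k=(l,0)$ for some $l\in\mathbb Z^2$ with $0<|l|\le4K$. Liouville's inequality and (2.4) give

$$|k_3\lambda_{k'}|\ge|l\cdot\omega|-K|\lambda_k|\ge\frac1{CK}-CK\varepsilon^{1/6}\succeq1 .$$

Hence no double point lies within $\varepsilon^{0.1}$ of $x$, and Lemmas 2 and 3 apply with radius $\varepsilon^{0.1}$. They give $\ell\le C\varepsilon^{1/3}$. The orbit therefore cannot reach the edge of the ball, and $\mathrm D\le C\varepsilon^{1/3}$.

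**(b) Regular points.** Let $\alpha(x)=\min_{0<|k|\le K}|\lambda_k(x)|$. Lemma 2 with $\Lambda=\{0\}$ and radius $\alpha/K^2$ gives

$$\mathrm D\preceq\varepsilon/\alpha(x)\qquad\text{whenever }\alpha(x)\ge\varepsilon^{0.48}. \tag{3.2}$$

This covers all regular points.

**(c) Simple points outside the twistless zone.** Take for $k$ the primary vector in the resonant direction if there is one, and the primitive vector otherwise. Then $|\lambda_k|\le2K^2r$. Apply Lemma 3 with radius $r$.

For secondary $k$ it gives $\ell\preceq\varepsilon^{1.22/3}$. For primary $k$ we have $|Q_k|\ge\frac12\varepsilon^{1/6}$, so $\ell\le C\varepsilon^{5/12}$. The transformation moves $x$ by $\preceq\varepsilon^{0.61}$. In both cases the orbit stays in the ball, and $\mathrm D\le\varepsilon^{0.4}$.

**(d) Double points.** Let $k,k'$ be independent resonant vectors. If $\bar k$ and $\bar k'$ were parallel, eliminating $\omega$ would give $|\nu|\preceq r$, which is false. By Cramer's rule, $\omega(x)$ is within $\preceq r$ of $\nu$ times a rational vector whose numerators and denominators are at most $2K^2$.

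In the frequency plane, the double points are thus covered by $\preceq1$ balls of a common radius $\preceq r$. Their centres are separated by $\succeq|\nu|$, so the balls of twice that radius are disjoint. An orbit that leaves one of these larger balls passes through a point that is not double and is outside the twistless zone. From then on, (b) or (c) applies. Hence $\mathrm D\preceq\varepsilon^{0.39}$.

**(e) A slow node.** It remains to treat $|\nu|\le\varepsilon^{0.35}$. Put $\rho=\max(|\nu|,\varepsilon^{0.49})$. Call $x$ *free* if $|\bar k\cdot\omega(x)|\ge2K^2\rho$ for all $0<|\bar k|\le K$. Lemma 2, with radius $\rho$ and $\Lambda=\mathbb Z(0,0,1)$, traps an orbit through a free point within $\preceq\varepsilon/\rho$.

If $x$ is not free, take a vector $\bar k$ that violates the inequality. Since $|\omega|\ge1/C$, Cramer's rule gives $|l\cdot\omega|\succeq1$ for all $l\in\mathbb Z^2$ with $|l|\le K$ that are not parallel to $\bar k$. Apply Lemma 2 with radius $\varepsilon^{0.3}$ and with $\Lambda$ the lattice in the plane of $(\bar k,0)$ and $(0,0,1)$.

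The transformed actions move parallel to $\bar k$. In that direction $\bar k\cdot\omega$ has derivative $Q_k$, and $|Q_k|\succeq1$ on the ball by Lemma 1. After travelling a distance $\preceq\rho$, the orbit meets a free point and is trapped. Hence $\mathrm D\preceq\rho\le\varepsilon^{0.35}$.

## 4. Drift and transport

Let $\mathrm D_{\max}$ be the supremum of $\mathrm D$ over all initial conditions with $x(0)\in X$. All asymptotic statements are uniform for $\tau$ in the window (2.2).

### 4.1. The largest drift

**Theorem 1.** *There are $\beta,C,\varepsilon_0>0$ such that $\mathrm D_{\max}\le C\varepsilon^{1/3}$ for all $\varepsilon<\varepsilon_0$ and $|\nu|\le\nu_0$. For fixed $\nu\ne0$,*

$$\lim_{\varepsilon\to0}\frac{\mathrm D_{\max}}{\varepsilon^{1/3}}=\max\,8\left(\frac{3A_k}{|T_k|}\right)^{1/3}.$$

*The maximum is taken over the twistless points (2.3) in $X$, and is zero if there are none. Orbits starting outside a fixed neighbourhood of these points have $\mathrm D=O(\varepsilon^{0.38})$.*

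For example, a twistless point with $k=(2,0,k_3)$ contributes $G^2\left(\frac{13}2e^2|b_{0,k_3}|\right)^{1/3}$. The cubic model used in the proof, and its meandering curves, are familiar from non-twist maps (Howard and Hohs, 1984; Simó, 1998).

*Proof.* The first and last assertions follow from Section 3.2. For the limit, only case (a) matters. By compactness, we may assume that the initial action tends to a twistless point $x_*\in X$. Write $A,T$ for the values of $A_k,T_k$ at $x_*$.

*Upper bound.* Translate the interval swept by $s$ to $[0,\ell]$. By (3.1) there is a constant $E$ with $|\psi-E|\le\varepsilon(A+o(1))$ on this interval. Moreover $\psi'''=T+o(1)$ there. The mean value theorem for the third divided difference at the Chebyshev nodes $0,\ell/4,3\ell/4,\ell$ gives

$$\frac{(|T|+o(1))\,\ell^3}{32}=\left|\psi(0)-2\psi(\ell/4)+2\psi(3\ell/4)-\psi(\ell)\right|\le6\varepsilon(A+o(1)).$$

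Since $|\bar k|=2$, we have $\mathrm D=2\ell+o(\varepsilon^{1/3})$. The upper bound follows.

*Lower bound.* We may assume $A>0$. Then $e>0$ at $x_*$, and by (a) Lemma 4 applies. Choose $v\in\mathbb R^2$ with $\nabla\lambda_k(x_*)\cdot v=1$, and start at

$$x_*+\varepsilon^{1/3}p_0\bar k+\varepsilon^{2/3}\zeta v .$$

Put $p=p_0+\varepsilon^{-1/3}s$. On bounded intervals of the time $\varepsilon^{2/3}t$, the pair $(p,\varphi)$ converges to a solution of the Hamiltonian

$$P(p)\pm A\cos\varphi,\qquad P(p)=\zeta p+Tp^3/6 .$$

Fix $0<\vartheta<1$ and put $p_1=2(3\vartheta A/|T|)^{1/3}$. Choose $\zeta$ so that

$$P(p)=\operatorname{sgn}(T)\,\vartheta A\left(4(p/p_1)^3-3p/p_1\right).$$

The critical values of $P$ are $\pm\vartheta A$. The zero level of the Hamiltonian is therefore a single closed curve without equilibria, and its projection contains $[-p_1,p_1]$. Start on it with $p_0>0$, so that the initial action lies in $X$. After one period,

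$$\mathrm D\ge(4p_1-o(1))\,\varepsilon^{1/3}.$$

Letting $\vartheta\to1$ completes the proof. ∎

### 4.2. A slow node and the $2g+h$ resonance

When $\nu\to0$, the twistless points leave $X$. On each line $\bar k\cdot\omega=0$, with $\bar k=(2,k_2)$, $|k_2|\le2$, or $\bar k=(0,2)$, define

$$W(x)=8\left(\frac{2|F_{k_1,k_2}(x)|\max_\gamma|B_{k_2}(\gamma)|}{|Q_k(x)|}\right)^{1/2}.$$

**Theorem 2.** *Suppose $|\nu|\le\varepsilon^{0.6}$, which includes the family $|\nu|\propto\varepsilon^{7/10}$. Then, for some $\beta>0$,*

$$\lim_{\varepsilon\to0}\frac{\mathrm D_{\max}}{\sqrt\varepsilon}=\max W,$$

*where the maximum is taken over the parts of these lines in $X$. The initial actions of orbits that attain the limit accumulate only at maximisers of $W$.*

The maxima of $|B_0|,|B_1|,|B_2|$ are about $2.406$, $0.588$ and $0.302$, attained at $\gamma=\pi,0,0$ respectively. The function $W$ is even in $H$. For $k_1=2$ it equals $W_0\,e(1-e^2)^{5/4}$, with the following values.

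| $\bar k$ | $(2,2)$ | $(2,1)$ | $(2,0)$ | $(2,-1)$ | $(2,-2)$ |
|---|---|---|---|---|---|
| $i$ | $46.4^\circ$ | $56.1^\circ$ | $63.4^\circ$ | $69.0^\circ$ | $73.1^\circ$ |
| $G^5\lvert Q_k\rvert$ | 3.04 | 0.53 | 4 | 7.87 | 12.64 |
| $W_0$ | 1.19 | 5.34 | 2.19 | 0.95 | 0.25 |

On the polar line $W<0.56$. Thus, if $G_0^2\le5/7$, the limit is about $1.87$. It is attained only at $e^2=2/7$ and $\cos i=\pm(1+\sqrt{21})/10$.

The proof uses the following result of Neishtadt (1984); see also Arnold et al. (2006, Chapter 6).

> Let $E(I,\gamma)+\mu E_1(I,\theta,\gamma)$ be a Hamiltonian, with $E$ and $E_1$ real analytic and bounded on a fixed complex neighbourhood of an interval times $\mathbb T^2$. Assume that $|\partial_IE|$ is bounded below, and that $\dot\gamma$ is constant with $|\dot\gamma|\le\mu$. Then, for small $\mu$, there is a function $I+O(\mu)$, with bounded gradient, whose derivative along the flow is $O(\exp(-1/(C\mu)))$. The constants depend only on the stated bounds and the neighbourhood.

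*Proof of Theorem 2.* We are in case (e), with $\rho=\varepsilon^{0.49}$. Free initial points give $\mathrm D\preceq\varepsilon^{0.51}$. For the other points, take the normal form of radius $r=\varepsilon^{0.3}$. It moves $x$ by $\preceq\varepsilon^{0.7}$ and has $|Z|\preceq\varepsilon^{1.4}$.

*Weak resonances.* After subtracting a function of $\gamma$ alone, the term $\varepsilon F_{0,0}B_0$ is $O(\varepsilon r)$. The whole perturbation in the normal form is then $O(\varepsilon^{1.3})$ in either of two cases:

- no non-zero $(k_1,k_2)$ in (2.1) is parallel to $\bar k$;
- $k_1\ne0$ and the first Poincaré pair is Cartesian, because then $\mathbf e=O(\sqrt r)$ and the terms that depend on $g$ are quadratic in $\mathbf e$.

The normal form is holomorphic on $U(x_1,\varepsilon^{0.6},2\sigma)$ for every $x_1$ within $r/4$ of the centre. We can therefore apply Lemma 2 to it, with $\sigma$ halved, $\delta=C\varepsilon^{1.3}$ and radius $\varepsilon^{0.6}$. The trapping argument of (e) now works with $\rho=\varepsilon^{0.6}$, and gives $\mathrm D\preceq\varepsilon^{0.6}$.

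*Reduction to a pendulum.* In the remaining cases we may take $\bar k=(2,k_2)$ with both pairs angular, or $\bar k=(0,2)$. In the latter case the second pair is angular, and $G$ is a parameter on which the normal form depends through $\sqrt{1-G}$. In both cases the action transverse to $\bar k$ varies negligibly, so freezing it causes negligible errors in the equations.

Let $x_0$ be the nearby point on the line of motion where $\bar k\cdot\omega=0$. Write the transformed action as $x_0+\sqrt\varepsilon\,p\bar k$, and let $\varphi=k_1g+k_2h$ modulo $4\pi$. By (e), $|p|\preceq\varepsilon^{-0.01}$. In the time $\sqrt\varepsilon\,t$, the Hamiltonian is

$$\tfrac12Qp^2+2F_{k_1,k_2}(x_0)\operatorname{Re}\left(B_{k_2}(\gamma)\mathrm e^{\mathrm i\varphi}\right)+O(\varepsilon^{0.1}),\qquad|\dot\gamma|\le\varepsilon^{0.1}, \tag{4.1}$$

where $Q=Q_k(x_0)$. The error is analytic for $|p|\le\varepsilon^{-0.03}$. For $\bar k=(0,2)$ we have used $F_{0,1}(x_0)=0$.

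*Barriers.* Let $A(\gamma)$ be the amplitude of the potential in (4.1). Fix $\eta>0$ and put

$$A^+=\eta+\max_\gamma A(\gamma),\qquad p^+=2\sqrt{A^+/|Q|}.$$

On a rotational curve of the pendulum with $\gamma$ frozen, let the action $I$ be the mean of $|p|$ over $\varphi$. Let $I^+$ be this mean for the separatrix of a pendulum of amplitude $A^+$. A rotational curve has the form

$$p^2=p_{\max}^2-\frac{2A(\gamma)}{|Q|}\bigl(1-\cos(\varphi-\varphi_0)\bigr).$$

Hence $|p|$ varies by at most $p^+$ on it. Also $I\le I^+$ implies $p_{\max}\le p^+$, since otherwise the curve would lie strictly outside a translate of that separatrix.

Suppose the orbit has action $I_*\ge I^+$ at some time. Divide $p$ by $I_*$ and multiply time by $I_*$. The resulting pendulums belong to a compact family, and their curves of action one stay uniformly away from the separatrix. In action-angle variables, Neishtadt's result applies with $\mu=C\varepsilon^{0.1}$. So for all later times up to $\tau$, the action stays within $CI_*\varepsilon^{0.1}=o(1)$ of $I_*$.

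An orbit starting between the two curves $I=I^+$ therefore satisfies $|p|\le p^++o(1)$. Any other orbit keeps the sign of $p$ and satisfies $\bigl||p|-I_*\bigr|\le p^++o(1)$. In both cases $p$ varies by at most $2p^++o(1)$. Since $|\bar k|=2$ and $\eta$ is arbitrary,

$$\mathrm D\le(W(x_0)+o(1))\sqrt\varepsilon,$$

uniformly, with $|x_0-x(0)|\to0$. This proves the upper bound and the localisation.

*Lower bound.* Take $x_0$ in the interior of $X$, on a resonant line and close to a maximiser of $W$. Choose $\gamma(0)$ to maximise $A$. By Lemma 4, on bounded intervals of $\sqrt\varepsilon\,t$ the motion converges to that of the frozen pendulum. Librations close to its separatrix give values of $\mathrm D/\sqrt\varepsilon$ arbitrarily close to $W(x_0)$. ∎

### 4.3. Moments of the drift

Let $\langle\cdot\rangle$ denote the integral over initial conditions in $X\times\mathbb T^3$, with measure $dG\,dH\,dy/(2\pi)^3$. For primary $k$ and $x\in\mathcal R_k$, let $d_k(x,p,\varphi)$ be the length of the range of $p$ along the orbit through $(p,\varphi)$ of the Hamiltonian

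$$\tfrac12Q_k(x)p^2+V_k(x,\varphi). \tag{4.2}$$

**Theorem 3.** *Fix $\nu\ne0$ and $q>1$, and let $\beta$ be small enough in terms of $q$. If $q<3$, then*

$$\lim_{\varepsilon\to0}\frac{\langle\mathrm D^q\rangle}{\varepsilon^{(q+1)/2}}=\sum_{k\text{ primary}}\frac{|\bar k|^q}{2\pi}\int_{\mathcal R_k\cap X}|k_1dH-k_2dG|\int_{\mathbb R\times\mathbb T}d_k^{\,q}\,dp\,d\varphi ,$$

*and the limit is finite and positive. If $X$ has a twistless point in its interior, then*

$$\langle\mathrm D^3\rangle\asymp\varepsilon^2\log(1/\varepsilon),\qquad\langle\mathrm D^q\rangle\asymp\varepsilon^{1+q/3}\quad(q>3).$$

*Proof.* We use the zones of Section 3.2, with $r=\varepsilon^{0.39}$.

*Step 1: regular and double points.* Since $\omega$ is bi-Lipschitz, the set $\{\alpha\le\eta\}$ has area $\preceq\eta$. By (3.2), regular points contribute $\preceq\varepsilon^qr^{1-q}=\varepsilon^{0.39+0.61q}$.

Double points have area $\preceq r^2$. Those with $\alpha\ge\varepsilon^{0.48}$ contribute $\preceq\varepsilon^{0.78+0.52q}$, again by (3.2). The others have area $\preceq r\varepsilon^{0.48}$, and by (d) they contribute $\preceq\varepsilon^{0.87+0.39q}$.

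*Step 2: simple secondary points.* We claim that, for $\eta_1\le\varepsilon^{0.3}$,

$$\operatorname{area}\{|\lambda_k|\le\eta_1,\ |Q_k|\le\eta_2\}\preceq\eta_1\eta_2 . \tag{4.3}$$

If $k_1=0$ or $k_3=0$, the set is empty unless $\eta_2\succeq1$, by Lemma 1 and its proof. Its area is always at most $C\eta_1$, so (4.3) holds.

Otherwise $G^5Q_k$ is a quadratic in $c$, with leading coefficient $-15k_1^2$ and real roots at least $2\sqrt{30}/15$ apart. This confines $c$ to a set of length $C\eta_2$. For fixed $c$, the function $\lambda_k$ is monotone in $G$, and on our set

$$|\partial_G\lambda_k|=4|\lambda_k-k_3\nu|/G\ge2|\nu| .$$

This confines $G$ to a set of length $C\eta_1$, and (4.3) follows.

At a simple secondary point, $\mathrm D\preceq\ell+\varepsilon^{0.61}$ and $\ell\le\varepsilon^{0.4}$. By Lemma 3, the inequality $\ell\ge u\ge\varepsilon^{0.61}$ forces

$$|\lambda_k(x)|\preceq\varepsilon^{0.61},\qquad|Q_k(x)|\preceq\varepsilon^{1.22}/u^2 .$$

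By (4.3), summed over $k$, this happens on an area $\preceq\varepsilon^{1.83}/u^2$. The simple points have total area $\preceq r$. Integrating in $u$ bounds the contribution by $\preceq\varepsilon^{0.39+0.61q}+\varepsilon^{1.03+0.4q}$.

For $q>1$, each of the four exponents found in Steps 1 and 2 is strictly greater than $\min\{(q+1)/2,\ 1+q/3\}$. These contributions can be discarded.

*Step 3: a bound at simple primary points.* Put

$$\Delta_k=\max\left\{(\varepsilon|Q_k|)^{1/2},\ \varepsilon^{2/3}\right\},\qquad m_k=\frac{\varepsilon}{\max\{|\lambda_k|,\Delta_k\}} .$$

In case (a) the transformation moves $x$ by $\preceq\varepsilon^{0.9}$. In case (c) it moves $x$ by $\preceq\varepsilon^{0.61}$, while $\Delta_k\ge\varepsilon^{7/12}/2$. In both cases the displacement is $o(\Delta_k)$, and it changes $m_k$ by a bounded factor. Lemma 3 then gives $\mathrm D\le Cm_k(x)$, plus a term $\preceq\varepsilon^{0.61}$ that can be discarded as in Step 2.

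Near a twistless point, $(\lambda_k,Q_k)$ are local coordinates. Indeed $\nabla\lambda_k\ne0$, and at that point the derivatives of these two functions along $\bar k$ are $0$ and $T_k\ne0$. Integrating first in $\lambda_k$, we find

$$\int_{|\lambda_k|,|Q_k|\le\eta}m_k^q\,dx\asymp\varepsilon^{(q+1)/2}\int_0^\eta\max\{Q,\varepsilon^{1/3}\}^{(1-q)/2}\,dQ . \tag{4.4}$$

For $q<3$, $q=3$ and $q>3$, this has order

$$\varepsilon^{(q+1)/2}\eta^{(3-q)/2},\qquad\varepsilon^2\log(1/\varepsilon),\qquad\varepsilon^{1+q/3}$$

respectively. Along the rest of $\mathcal R_k$, $|Q_k|$ is bounded below, and the integral is $O(\varepsilon^{(q+1)/2})$ per unit length. This proves the upper bounds on the orders.

*Step 4: lower bounds for $q\ge3$.* Near an interior twistless point, $A_k\ge1/C$ and Lemma 4 applies. Take initial conditions with $|\lambda_k|\le\Delta_k$ and $|\sin\varphi|\ge\frac12$. For $t\le1/\Delta_k$ we have $|s|\le C\varepsilon/\Delta_k$, and therefore

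$$|\dot\varphi|\le\Delta_k+C\left(|Q_k|\varepsilon/\Delta_k+\varepsilon^2/\Delta_k^2+\varepsilon\right)\le C\Delta_k .$$

So $\sin\varphi$ keeps its sign and has modulus at least $\frac14$ for a time $1/(C\Delta_k)$. It follows that $\mathrm D\ge\varepsilon/(C\Delta_k)$. Integrating over these initial conditions gives a lower bound of the order of (4.4).

*Step 5: the constant for $q<3$.* Remove from the primary curves small neighbourhoods of their twistless points, mutual crossings and intersections with $\partial X$. These points are finite in number. Near each remaining arc write

$$x=x_0+\sqrt\varepsilon\,p\bar k,\qquad x_0\in\mathcal R_k,\quad|p|\le L .$$

The area element is $\sqrt\varepsilon\,dp\,|k_1dH-k_2dG|$, the last factor being taken along the arc.

For almost every $(x_0,p,\varphi)$, the energy (4.2) is a regular value. Lemma 4 shows that the true orbit follows the corresponding closed level curve for a full period. Hence $\liminf\mathrm D/\sqrt\varepsilon\ge|\bar k|d_k$.

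At simple points, (3.1) shows that (4.2) is conserved up to $o(1)$ until time $\tau$. By continuity, the orbit stays near the same component of the level set. Hence $\limsup\mathrm D/\sqrt\varepsilon\le|\bar k|d_k$ along those $\varepsilon$ for which the point is simple. At such points $\mathrm D/\sqrt\varepsilon$ is bounded, by Step 3. Double points were discarded in Step 1. Fatou's lemma, applied in both directions, gives the stated limit on these tubes.

By Step 3, the region $|p|>L$ contributes $O(L^{1-q})$ after division by $\varepsilon^{(q+1)/2}$. The contribution of the removed neighbourhoods tends to zero with their size. Let $L\to\infty$ and then shrink the neighbourhoods. The limit is finite by Step 3, and the term $k=(2,1,0)$ is positive. ∎

## 5. Discussion and concluding remarks

The proofs show how the drift is mediated. Near a single resonance the actions move in the direction $\bar k$, and the drift is large where this direction is nearly tangent to the resonant curve. At a twistless point the tangency is exact. On the $2g+h$ resonance it is nearly exact, because $2/1$ approximates $\sqrt3$ and the resonance lies only $1.3^\circ$ from the line on which $h_0$ vanishes. This gives the small twist $0.53$ in the table of Section 4.2, and agrees with the maximum that Daquin et al. (2018) observed near $56.1^\circ$.

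The same formulas give the leading-order widths of the retrograde resonances. The reflection $H\mapsto-H$ takes $\mathcal R_{(k_1,k_2,k_3)}$ to $\mathcal R_{(k_1,-k_2,k_3)}$ and preserves $|F|$, $Q$ and $T$. The amplitudes of mirror harmonics are thus in the constant ratio $|b_{k_2,-k_3}/b_{k_2,k_3}|$. This ratio is one if $k_2k_3=0$. Otherwise it is one of

$$\frac{(1+\mathsf C)(2\mathsf C-1)}{(1-\mathsf C)(2\mathsf C+1)}\simeq6.8,\qquad\frac{1+\mathsf C}{1-\mathsf C}\simeq23,\qquad\left(\frac{1+\mathsf C}{1-\mathsf C}\right)^2\simeq540,$$

or the reciprocal of one of them. For resonances with a single harmonic, pendulum widths scale as the square root of this ratio and twistless widths as its cube root. The asymmetry between mirror resonances therefore comes from the lunar coefficients alone.

Theorem 1 also constrains diffusion laws. A cluster of initial size at most $\varepsilon^{1/3}$ has variance $M_2(\tau)\le C\varepsilon^{2/3}$ throughout the window (2.2). A law $M_2\simeq D_2\tau^b$ with $b>0$ can hold across that window only if

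$$D_2\le C\varepsilon^{2/3}\exp(-b\,\varepsilon^{-\beta}).$$

For fixed $\nu\ne0$, Theorem 3 shows that the mean square diameter reaches a plateau of order $\varepsilon^{3/2}$ by the time $1/\varepsilon$, and stays on it for an exponentially long time.

These results are asymptotic statements about the secular model. We have not optimised $\beta$ or computed $\varepsilon_0$, so they give no certified bound at a particular altitude. They do not describe the overlap of resonances seen at $\varepsilon=0.22$. Explicit constants in Lemma 2 would be the next step towards bounds at realistic altitudes.
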